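\documentclass[11pt]{article}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\def\proof{\noindent{\bf Proof\quad}}
\def\qed{\hfill\rule{2.2mm}{2.2mm}\vspace{1ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\varepsilon}
\def\w{\omega}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cI{\mathcal I}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\title{Interpolation by Laplace transforms of $L^p$ functions\\ in a sector, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit necessary and sufficient condition, with two-sided norm estimates, is obtained for weighted interpolation by Laplace transforms of $L^p(0,\infty)$ functions. It holds for $1\le p\le\infty$ and every Blaschke sequence of positive nodes, or of nodes placed symmetrically in the sector $|\arg z|\le\pi/6$, and this angle is sharp. Under a growth condition on the nodes it holds in any sector. A corresponding condition is given for power series with $\ell^p$ coefficients. For these nodes the results answer a question of Jacob, Partington and Pott. Applications include the exact order of best $L^p$ or uniform approximation of one power by arbitrary other powers, and criteria for the controllability of parabolic systems by $L^p$ inputs.
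\end{abstract}

{\bf 2020 Subject Classification.} 30E05, 30J10, 41A30, 44A10, 93B05.

\section{Introduction and Notation}

Let $(z_k)$ be a Blaschke sequence of distinct points in the right half-plane $\CC_+$, let $(g_k)$ be non-zero weights, and let $1\le p,s\le\infty$. We ask when, and at what cost in norm, the equations
\[
g_k\,\hat u(z_k)=a_k\quad(k=1,2,\dots),\qquad \hat u(z)=\int_0^\infty u(t)e^{-zt}\,dt,
\]
have a solution $u\in L^p(0,\infty)$ for every $(a_k)\in\ell^s$.

For $p=2$ this is a problem in the Hardy space $H^2$, covered by the theory of Shapiro--Shields \cite{ss} and McPhail \cite{mcphail} and its extensions by Jacob, Partington and Pott \cite{jpp07,jpp}. For $p\ne2$ the Laplace transforms do not form a Hardy space, and the Hausdorff--Young inequality gives an implication in one direction only. The paper \cite{jpp} ends by asking for an exact condition, both in this setting and in the space $\ell^p_A$ of power series with $\ell^p$ coefficients.

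The closest earlier results are those of Vinogradov \cite{vin,vh}. He showed that a sequence in a Stolz angle is interpolating for $\ell^p_A$, with the natural weights and $s=p$, precisely when it is uniformly separated. The Gurariy--Matsaev theorem on lacunary powers \cite{gm} is a counterpart on the half-line. Cheng and Felder \cite{cf} give conditions for general nodes, in terms of the norms of all linear combinations of kernels. In a sector, uniform separation forces the moduli to be geometrically spaced, so Vinogradov's theorem does not reach such sequences as $z_k=k^2$.

Here we solve the problem without any separation hypothesis. For an arbitrary Blaschke sequence of positive nodes and $1\le p\le\infty$, the result is as follows. All data with $|a_k|\le m_k$ are of the form $a_k=\hat u(z_k)$, $u\in L^p$, if and only if
\[
\bigg(2^{j(1-1/p)}N(2^j)^{1/p-1/2}\sum_{2^j\le z_k<2^{j+1}}m_k\prod_{l\ne k}\Big|\frac{z_k+z_l}{z_k-z_l}\Big|\bigg)_{j\in\ZZ}\in\ell^p,
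\qquad N(r)\approx1+\sum_k\frac{r^3z_k}{(r+z_k)^4}.
\]
The factor $N$ has no counterpart in the Hardy space theory. It measures the second derivative of the argument of the Blaschke product, and thus how far multiplication by this product spreads a signal in time.

Contour integrals of Blaschke products were used for exponential sums by Newman \cite{newman}, and bent contours are standard in Laplace inversion \cite{talbot}. Szehr and Zarouf \cite{sz1,sz2} applied van der Corput's lemma to powers of one Blaschke factor, and we borrow from \cite{sz2} the idea of a multiplier vanishing where the phase degenerates. What we need in addition are estimates that are uniform over all configurations of zeros and can be summed over all scales.

Section \ref{sec:2} contains the interpolation theorems, an $L^q$ form of the M\"untz--Sz\'asz distance formula, and the proof that the angle $\pi/6$ is sharp. Section \ref{sec:3} treats controllability.\\

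Throughout, $\chi(r)=\min(r,1/r)$ and $S_\theta=\{z\ne0:|\arg z|\le\theta\}$ with $\theta<\pi/2$. The finite or infinite sequence $Z=(z_k)\subset S_\theta$ consists of distinct points $z_k=x_k+iy_k=r_ke^{i\theta_k}$ and satisfies the Blaschke condition $\sum\chi(r_k)<\infty$. We put $\cI_j=\{k:2^j\le r_k<2^{j+1}\}$ for $j\in\ZZ$.

Let $b_k(z)=(z-z_k)/(z+\bar z_k)$ and let $B$ be the Blaschke product of $Z$. We write $B_F=B/\prod_{k\in F}b_k$ for a finite set $F$, and $B_k=B/b_k$. Set
\[
\beta_k=|B_k(z_k)|=2x_k|B'(z_k)|,\qquad
T(\xi)=-\frac{B'(i\xi)}{B(i\xi)}=\sum_k\frac{2x_k}{x_k^2+(\xi-y_k)^2}.
\]
The index conjugate to $p$ is $p'$. The signs $\lesssim$ and $\approx$ denote one-sided and two-sided estimates up to constants.

\section{Interpolation}\label{sec:2}

We first describe the sequences to be considered and prove the estimates on which the theorems rest.

\subsection{Blaschke products with zeros in a sector}

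\begin{definition}\label{def}
The sequence $Z$ is {\em of type I} if it lies in $S_{\pi/6}$ and is invariant under complex conjugation. In this case we put
\[
N(r)=1-r^2T'(r)\qquad(r>0).
\]
It is {\em of type II} if, for some $K$ and all $r>0$,
\begin{equation}\label{eq:II}
\sum_{r_k>r}\frac r{r_k}\le K\Big(1+\sum_{r_k\le r}\frac{r_k}r\Big).
\end{equation}
In this case we put $N(r)=1+\sum_k\chi(r_k/r)$. In either case,
\[
\w_p(r)=r^{1/p'}N(r)^{1/p-1/2},\qquad\mbox{so that}\quad\w_p(r)\,\w_{p'}(r)=r .
\]
\end{definition}

Every positive Blaschke sequence is of type I. Type II restricts only the moduli. It includes uniformly separated sequences, for which $N\approx1$. It also includes {\em Weyl sequences}, meaning those with $r_k\approx k^\alpha$ for some $\alpha>1$, for which $N(r)\approx1+r^{1/\alpha}$.

For both types we have
\begin{equation}\label{eq:doub}
N(r)\lesssim\chi(r/r')^{-5}N(r'),\qquad \w_p(r)\lesssim\chi(r/r')^{-7/2}\w_p(r').
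\end{equation}
For type II this is clear, and for type I it follows from (\ref{eq:D}) below.

In the rest of this subsection $Z$ is of type I and all constants are absolute. Put $v=r/r_k$ and $\kappa_k=2\cos2\theta_k-1\in[0,1]$. Averaging over conjugate points gives $T=\sum T_k$, where
\[
rT_k(r)=\frac{2\cos\theta_k\;v(1+v^2)}{1+(1+\kappa_k)v^2+v^4}\le2\chi(v).
\]
Hence $D(r):=-r^2T'(r)=N(r)-1$ is the sum of the terms
\begin{equation}\label{eq:D}
D_k(r)=\frac{4\cos\theta_k\;v^3(\kappa_k+2v^2+v^4)}{(1+(1+\kappa_k)v^2+v^4)^2}
\approx\kappa_k\min(v^3,1/v)+\min(v^5,1/v).
\end{equation}
In particular, $T$ decreases to $0$ on $(0,\infty)$, and $D(r)\approx D(r')$ when $r\approx r'$.

\begin{lemma}\label{lem:B}
Let $z=x+iy$ and $r=|z|>0$. Then
\begin{align*}
\log|B(z)|&\le-xT(r)&&\mbox{if }x\ge0,\\
\log|B(z)|&\le-xT(r)+C(|x|/r)^3D(r)&&\mbox{if }-r/2\le x\le0 .
\end{align*}
\end{lemma}

\proof By symmetry, $-\log|B(z)|=\sum U_k$ with $U_k=-\frac12\log|b_k(z)b_k(\bar z)|$. By continuity we may assume that $r\ne r_k$ for all $k$. Fix $k$, write $z=re^{i\phi}$, and put
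\[
\gamma=\cos\phi,\quad A=\tfrac12(v+1/v)>1,\quad E=A\cos\theta_k,\quad \Delta=A^2-\sin^2\theta_k .
\]
From $|b_k(z)|^2=(A-\cos(\phi-\theta_k))/(A+\cos(\phi+\theta_k))$ and $rT_k(r)=E/\Delta$ we obtain
\[
R(\gamma):=U_k-xT_k(r)=\frac14\log\frac{\Delta+2E\gamma+\gamma^2}{\Delta-2E\gamma+\gamma^2}-\frac{E\gamma}\Delta .
\]
Thus $R(0)=0$, and
\[
R'(\gamma)=\frac E\Delta\cdot\frac{\gamma^2(\kappa_kA^2+3\sin^2\theta_k-\gamma^2)}{(\Delta+\gamma^2)^2-4E^2\gamma^2}.
\]
The last denominator is the product of the four positive numbers $A\pm\cos(\phi\pm\theta_k)$. So on $(0,1]$ the sign of $R'$ can only change from positive to negative, and the minimum of $R$ on $[0,1]$ is attained at an endpoint. With $w=\cos\theta_k/A$ we have
\[
R(1)=\frac12\log\frac{1+w}{1-w}-\frac w{1-w^2\tan^2\theta_k}
=\sum_{n\ge0}\Big(\frac1{2n+1}-\tan^{2n}\theta_k\Big)w^{2n+1}\ge0,
\]
because $\tan^2\theta_k\le1/3$. This proves the first inequality.

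If $|\gamma|\le1/2$, then $|\cos(\phi\pm\theta_k)|\le\sqrt3/2$ and the denominator is comparable to $A^4$. Therefore $|R'(\gamma)|\lesssim\gamma^2(\kappa_kA^{-3}+A^{-5})\lesssim\gamma^2D_k(r)$, which gives the second inequality. \qed

The function $\tau(r)=T(r)+1/r$ decreases from $\infty$ to $0$, and $-r^2\tau'(r)=N(r)$. For $t>0$ define $\rho=\rho(t)$ by $\tau(\rho)=t$. We shall integrate along the branch of a hyperbola
\[
\Gamma=\{z:\re z=\eps(\rho-|z|)\},
\]
which passes through $\pm i\rho$ and has its vertex at $\rho_\eps=\eps\rho/(1+\eps)$.

\begin{lemma}\label{lem:contour}
There is an absolute constant $\eps_0\in(0,1/4]$ with the following property. Let $\eps\in\{\eps_0,\eps_0/8\}$ and $t>0$, and let $F$ contain at most four elements of each $\cI_j$. Then $e^{tz}B_F(z)$ is analytic and bounded between $i\RR$ and $\Gamma$, and
\[
\int_\Gamma|e^{tz}B_F(z)|\,\chi(|z|/\rho)^{-4}\,|dz|\lesssim\rho N(\rho)^{-1/2}=\w_\infty(\rho).
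\]
\end{lemma}

\proof The bounds of Lemma \ref{lem:B} hold for $B_F$ up to an additive constant. For $x\le0$ this is because $|B_F|\le|B|$. For $x\ge0$, apply that lemma after deleting $z_k$ and $\bar z_k$, $k\in F$; this changes $rT(r)$ by at most $4\sum_{k\in F}\chi(r/r_k)\lesssim1$.

If $r>\rho$, integration of $-T'$ over $[(r+\rho)/2,r]$ gives $T(\rho)-T(r)\gtrsim D(r)(r-\rho)/r^2$. So if $\eps_0$ is small and $0\le-x\le\eps(r-\rho)$, the cubic term in Lemma \ref{lem:B} is at most $\frac12|x|(T(\rho)-T(r))$. Since $t=T(\rho)+1/\rho$, we conclude that
\[
\log|e^{tz}B_F(z)|\le C+x/\rho-\tfrac12|x|\,|T(r)-T(\rho)|
\]
whenever $x$ lies between $0$ and $\eps(\rho-r)$. This proves the first assertion.

On $\Gamma$ put $\eta=|r/\rho-1|$. Then $|x|=\eps\rho\eta$ and $x/\rho\le2-\eps\eta$. Integrating $-T'$ near $\rho$ gives $|T(r)-T(\rho)|\gtrsim\rho^{-1}D(\rho)\min(\eta,1)$. Thus
\[
|e^{tz}B_F(z)|\lesssim\exp(-cN(\rho)\min(\eta,\eta^2))\qquad(z\in\Gamma).
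\]
The curve $\Gamma$ is a Lipschitz graph over $i\RR$, on which $\rho\eta\approx||y|-\rho|$ and $\chi(r/\rho)^{-1}\lesssim1+\eta$. The integral is therefore at most
\[
C\rho\int_0^\infty e^{-cN(\rho)\min(\eta,\eta^2)}(1+\eta)^4\,d\eta\lesssim\rho N(\rho)^{-1/2}.
\]
\qed

\subsection{Estimates for inverse Laplace transforms}

We use two classical inequalities. By Carlson's inequality, the Fourier transform of $\Psi$ has $L^1$ norm at most $C(\|\Psi\|_2\|\Psi'\|_2)^{1/2}$. Van der Corput's lemma \cite[Ch.~VIII]{stein} states that, for a real phase $\Phi$ on an interval $J$,
\[
\Big|\int_Je^{i\Phi}\Psi\Big|\lesssim\big(\inf_J|\Phi''|\big)^{-1/2}\Big(\sup_J|\Psi|+\int_J|\Psi'|\Big).
\]
The following summation lemma is also standard.

\begin{lemma}\label{lem:sum}
Let $0\le v_j\le1$ and $\int v_j\le L_j$, where $L_{j+1}\le\delta L_j$ for some $\delta<1$. Then for $1\le q<\infty$ and $c_j\ge0$,
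\[
\Big\|\sum c_jv_j\Big\|_q\le C(q,\delta)\Big(\sum c_j^qL_j\Big)^{1/q}.
\]
\end{lemma}

\proof The case $q=1$ is trivial. Otherwise take $0\le g\in L^{q'}$, and let $g^{**}(L)$ be the mean of its decreasing rearrangement over $(0,L)$. Then $\int gv_j\le L_jg^{**}(L_j)$. The intervals $(L_j/2,L_j)$ have bounded overlap, so Hardy's inequality gives $\sum L_jg^{**}(L_j)^{q'}\lesssim\|g\|_{q'}^{q'}$. Now apply H\"older's inequality. \qed

Let $h(z)=z^4/(1+z)^8$. Given a function $G$, put $h_j(z)=G(z)h(2^{-j}z)$ and, for $t>0$,
\[
u_k(t)=\frac1{2\pi i}\int_{i\RR}e^{tz}B_k(z)h_j(z)\,dz\quad(k\in\cI_j),\qquad
f_j(t)=\frac1{2\pi i}\int_{i\RR}e^{-tz}\frac{h_j(z)}{B(z)}\,dz .
\]
Here and below, $j$ runs over the integers with $\cI_j\ne\emptyset$.

\begin{proposition}\label{prop}
Let $Z$ be of type I or II. There is a bounded analytic function $G$ on $|\arg z|<3\pi/4$, with $|G(z_k)|\approx1$, such that for $1\le q<\infty$ and non-negative coefficients,
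\begin{align}
\Big\|\sum_kc_k|u_k|\Big\|_q&\lesssim\Big\|\Big(\w_q(2^j)\sum_{k\in\cI_j}c_k\Big)_j\Big\|_{\ell^q},\label{eq:U}\\
\Big\|\sum_jc_j|f_j|\Big\|_q&\lesssim\big\|(\w_q(2^j)c_j)_j\big\|_{\ell^q}.\label{eq:V}
\end{align}
The constants depend only on $q$ for type I, and on $q,\theta,K$ for type II. Moreover:
\begin{enumerate}
\item For type I, (\ref{eq:U}) holds for $1\le q\le\infty$ with an absolute constant, and so does (\ref{eq:V}) if the sum has only one term.
\item For a Weyl sequence, both estimates hold also for $q=\infty$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof for type I\quad} Take $G=1$. We substitute $t=\tau(\rho)$, so that $|dt|=N(\rho)\rho^{-2}d\rho$. By (\ref{eq:doub}) and Young's inequality, for $1\le q\le\infty$,
\begin{equation}\label{eq:young}
\Big\|\w_\infty(\rho)\sum_jc_j\chi(2^{-j}\rho)^4\Big\|_{L^q(dt)}
=\Big\|\w_q(\rho)\sum_jc_j\chi(2^{-j}\rho)^4\Big\|_{L^q(d\rho/\rho)}
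\lesssim\|(\w_q(2^j)c_j)\|_{\ell^q}.
\end{equation}
Write $\lambda=2^j$. On $\Gamma$ we have
\begin{equation}\label{eq:h}
|h(z/\lambda)|\lesssim\chi(|z|/\lambda)^4\le\chi(\rho/\lambda)^4\chi(|z|/\rho)^{-4}.
\end{equation}
By Lemma \ref{lem:contour} the integral defining $u_k$ can be moved to $\Gamma$, and $|u_k(t)|\lesssim\w_\infty(\rho)\chi(\rho/\lambda)^4$. With (\ref{eq:young}) this gives (\ref{eq:U}).

By symmetry, $B(z)B(-z)$ is a unimodular constant. Hence
\[
|f_j(t)|=\frac1{2\pi}\Big|\int_{i\RR}e^{tz}B(z)h(-z/\lambda)\,dz\Big|,
\]
and the integrand may have a pole at $\lambda$. As $\rho_{\eps_0}>4\rho_{\eps_0/8}$, we can choose $\eps$ so that $\lambda\notin[\rho_\eps/2,2\rho_\eps]$. The function $\re z+\eps|z|$ has Lipschitz constant $1+\eps$, so the distance from $\lambda$ to $\Gamma$ is $|\lambda-\rho_\eps|\ge\lambda/2$. Thus (\ref{eq:h}) holds for $h(-z/\lambda)$ too, and the integral over $\Gamma$ is bounded as before.

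In moving to $\Gamma$ we cross the pole only if $\lambda<\rho_\eps/2$, and then $t<\tau(4\lambda)$. In that case Lemma \ref{lem:B} gives, on the circle $|z-\lambda|=\lambda/2$,
\[
\log|e^{tz}B(z)|\le\frac xr-x(\tau(r)-t)\le1-\frac\lambda2(\tau(2\lambda)-t)
\le1-cN(\lambda)-\frac\lambda2|\tau(4\lambda)-t| .
\]
Estimating the residue on this circle, we find in all cases that
\[
|f_j(t)|\lesssim\w_\infty(\rho)\chi(\rho/\lambda)^4+\w_\infty(\lambda)e^{-\lambda|\tau(4\lambda)-t|/2}.
\]
The first terms are summed by (\ref{eq:young}). The second terms are summed by Lemma \ref{lem:sum} with $L_j=2^{2-j}$, since $\w_\infty(\lambda)\lambda^{-1/q}\le\w_q(\lambda)$. For a single $j$ the norm of the exponential is computed directly, for every $q\le\infty$. \qed

\noindent{\bf Proof for type II\quad} Put $L(r)=N(r)/r=1/r+\sum r_k/\max(r,r_k)^2$. By (\ref{eq:II}),
\[
-rL'(r)=\frac1r\Big(1+2\sum_{r_k<r}\frac{r_k}r\Big)\ge\frac{L(r)}{1+K}\quad\mbox{a.e.},
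\]
so $r^{1/(1+K)}L(r)$ is non-increasing. Since $Z\subset S_\theta$, we have $T(\pm r)\approx(N(r)-1)/r$. Also, $T$ extends analytically to a fixed double sector about $\RR\setminus\{0\}$, in which $|T(\zeta)|+|\zeta T'(\zeta)|\lesssim L(|\zeta|)$.

{\em Construction of $G$.} For each $l\in\ZZ$ with $N(2^l)\ge2$ and each sign, let
\[
\psi(\zeta)=4^lT'(\pm2^l\zeta)/N(2^l).
\]
These functions are locally uniformly bounded in a sector about $(0,\infty)$. By the decay of $L$ there is $R=R(\theta,K)$ with $T(\pm2^l)-T(\pm2^lR)\gtrsim L(2^l)$, whence $\max_{[1,R]}|\psi|\gtrsim1$. So the functions $\psi$ belong to a compact family, depending only on $\theta$ and $K$, which does not contain $0$.

Given a member $\psi_0$ of this family, surround $[1,2]$ by a Jordan curve on which $\psi_0\ne0$. All $\psi$ near $\psi_0$ have the same number of zeros $\zeta_n$ inside the curve, and $|\psi(\zeta)|\ge c\prod|\zeta-\zeta_n|$ there, by the minimum principle. We take a finite cover of the family, replace each $\zeta_n$ by the nearest point of $[1,2]$, and add zeros at $1$ if necessary. This gives a fixed $\nu\ge1$ and, for each $\psi$, a monic polynomial $P_\psi$ of degree $\nu$ with zeros in $[1,2]$ such that
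\[
|\psi|\gtrsim|P_\psi|\quad\mbox{on }[1,2].
\]
Let $\Lambda$ consist of all the numbers $2^l\xi$ with $P_\psi(\xi)=0$, counted with multiplicity, and define
\[
G(z)=\prod_{\lambda\in\Lambda}\frac{z^2+\lambda^2}{(z+\lambda)^2}.
\]
Each dyadic interval contains a bounded number of points of $\Lambda$. Each factor is $1+O(\chi(|z|/\lambda))$ for $|\arg z|\le3\pi/4$ and is bounded below on $S_\theta$. So $G$ is bounded, and $|G|\approx1$ on $S_\theta$.

{\em The estimates.} Let $v$ be $f_j$, or $u_k$ with $k\in\cI_j$. Split its defining integral into the pieces $z=\pm i2^l\xi$, $1\le\xi\le2$. If $N(2^l)\ge2$, such a piece has the form $2^l\int_1^2e^{i\Phi}P_\psi\Psi\,d\xi$, where
\[
|\Phi'|=2^l|t-T(\pm2^l\xi)|,\qquad|\Phi''|=N(2^l)|\psi|,\qquad|\Psi|+|\Psi'|\lesssim\chi(2^{l-j})^4 .
\]
For $d=1,\frac12,\frac14,\dots$, the points whose distance from the zeros of $P_\psi$ lies in $(d/2,d]$ form at most $2\nu$ intervals $J$ of length at most $d$. On each of them $|P_\psi|$ is comparable to a constant $P_J\le d$, and $|P_\psi'|\lesssim P_J/d$. Van der Corput's lemma bounds the integral over $J$ by $CN(2^l)^{-1/2}d^{1/2}\chi(2^{l-j})^4$. Summing over $d$, we bound the piece by
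\begin{equation}\label{eq:piece}
C\w_\infty(2^l)\chi(2^{l-j})^4\lesssim\w_\infty(2^j)\chi(2^{l-j})^{1/2}.
\end{equation}
If $N(2^l)<2$, this bound is trivial. Hence $\|v\|_\infty\lesssim\w_\infty(2^j)$.

Next, $v$ is the Fourier integral of a function of $\xi$ which is $O(\chi(2^{-j}|\xi|)^4)$ and whose derivative is $O(L(|\xi|)\chi(2^{-j}|\xi|)^4)$. Carlson's inequality gives $\|v\|_1\lesssim N(2^j)^{1/2}=\w_\infty(2^j)L(2^j)$. Both bounds pass to convex combinations of the $|u_k|$, $k\in\cI_j$. Since $\w_\infty L^{1/q}=\w_q$, Lemma \ref{lem:sum} yields (\ref{eq:U}) and (\ref{eq:V}).

Finally, let $Z$ be a Weyl sequence and fix $t$. The indices $j$ are now bounded below. There is $l_0$, independent of $t$, such that $|\Phi'|\gtrsim N(2^l)$ for all $l\ge l_0$ except the boundedly many with $L(2^l)\approx t$. As $|\Phi''|\lesssim N(2^l)$, an integration by parts improves (\ref{eq:piece}) for these $l$ by the summable factor $N(2^l)^{-1/2}$. Summing over $l$ and $j$, we get
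\[
\sum_j\w_\infty(2^j)^{-1}\Big(|f_j(t)|+\max_{k\in\cI_j}|u_k(t)|\Big)\lesssim1,
\]
which is the case $q=\infty$. \qed

\subsection{Interpolation Theorems}

For a sequence $m=(m_k)$ of non-negative numbers, let
\[
M_p(m)=\sup_{|a_k|\le m_k}\inf\{\|u\|_p:u\in L^p(0,\infty),\ \hat u(z_k)=a_k\mbox{ for all }k\}.
\]
By the closed graph theorem, $M_p(m)$ is finite if and only if all data with $|a_k|\le m_k$ can be interpolated. We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item $Z$ is of type I and $1\le p\le\infty$;
\item $Z$ is of type II and $1<p<\infty$;
\item $Z$ is a Weyl sequence and $1\le p\le\infty$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
M_p(m)\approx\Big\|\Big(2^{j/p'}N(2^j)^{1/p-1/2}\sum_{k\in\cI_j}\frac{m_k}{\beta_k}\Big)_{j}\Big\|_{\ell^p},
\end{equation}
and the upper bound is realized by a linear interpolation formula independent of $p$. The constants do not depend on $m$. In case 1 they depend only on $p$, and they are absolute if $m$ has only one non-zero entry. In case 2 they depend only on $p,\theta,K$.
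\end{theorem}

\proof Write $\sigma_j=\sum_{k\in\cI_j}m_k/\beta_k$.

{\em Upper bound.} For $k\in\cI_j$ we have $\hat u_k=B_kh_j$ and $|h_j(z_k)|\approx1$. Suppose that the right side of (\ref{eq:main}) is finite, and put
\[
u=\sum_j\sum_{k\in\cI_j}\frac{a_ku_k}{B_k(z_k)h_j(z_k)}.
\]
By (\ref{eq:U}), the sum of the moduli of the terms has $L^p$ norm at most $C\|(\w_p(2^j)\sigma_j)\|_{\ell^p}$. Dominated convergence gives $\hat u(z_k)=a_k$.

{\em Duality.} Suppose first that $Z$ is finite. For a function $H$ defined on $Z$, let
\[
f_H(t)=-\sum_k\frac{H(z_k)}{B'(z_k)}e^{-z_kt}.
\]
Integrate $f_H$ against a function interpolating data of modulus $m_k$ and suitable arguments. This gives
\begin{equation}\label{eq:dual}
\sum_k\frac{2x_km_k}{\beta_k}|H(z_k)|\le M_p(m)\|f_H\|_{p'}.
\end{equation}
If $H=\sum c_jh_j$ is a finite sum, then $f_H=\sum c_jf_j$ by the residue theorem.

For such $H$, with $f_H=\sum c_jf_j$, the inequality (\ref{eq:dual}) holds for infinite $Z$ as well. Indeed, if $B^{(n)}$ are the partial products of $B$, then $H/B^{(n)}\to H/B$ in $L^1\cap L^2(i\RR)$. The derivatives stay bounded in $L^2$, because $T(\xi)=O(1+\xi^{-2})$. By Carlson's inequality the Fourier transforms converge in $L^1\cap L^\infty$, and Fatou's lemma applies to the left side.

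{\em Lower bound.} Take $H=\sum\pm c_jh_j$ with $c_j\ge0$, and average over the signs. For $k\in\cI_j$ the mean of $|H(z_k)|$ is at least $c_j|h_j(z_k)|$. By (\ref{eq:dual}) and (\ref{eq:V}),
\[
\sum_j2^jc_j\sigma_j\lesssim M_p(m)\,\|(\w_{p'}(2^j)c_j)\|_{\ell^{p'}}.
\]
Since $\w_p(r)\w_{p'}(r)=r$, this is the required bound. The argument covers every assertion except the lower bound for type I, $p=1$ and general $m$.

{\em Type I, $p=1$.} Here the residues met in the proof of (\ref{eq:V}) need not be summable. We therefore construct an $H$ whose poles are cancelled by zeros of $1/B$. By monotone convergence over finite symmetric subsequences, we may assume that $Z$ is finite.

Choose one index from each non-empty $\cI_j$, and let $\lambda_1<\lambda_2<\cdots$ be the corresponding moduli. Call $\cI_j$ large if it has at least four elements. From each large $\cI_j$ choose three further indices, with moduli $\mu_{j1},\mu_{j2},\mu_{j3}$. Let $F$ be the set of all chosen indices, and let $Q(r)=\prod_{k\in F}\max(r,r_k)$. Then
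\begin{equation}\label{eq:Q}
\prod_{k\in F}|z+z_k|\approx\prod_{k\in F}|z+\bar z_k|\approx Q(|z|)\qquad(\re z\ge-|z|/4),
\end{equation}
because the quotients of corresponding factors are bounded below and equal to $1+O(\chi(|z|/r_k))$. By (\ref{eq:D}), $N$ is comparable to
\[
\tilde N(r)=1+\sum_{\cI_j\ \rm large}\ \sum_{k\in\cI_j}\bigg(\frac{\kappa_k2^jr^3}{\prod_{n=1}^2\max(r,\mu_{jn})^2}+\frac{2^jr^5}{\prod_{n=1}^3\max(r,\mu_{jn})^2}\bigg).
\]
Put $W(r)=\tilde N(r)^{1/2}Q(r)/r$, so that $W/Q\approx1/\w_\infty$.

The square of $W(r)/\prod_\nu\max(r,\lambda_\nu)$ is a sum of log-convex functions of $\log r$, and so is log-convex. Thus the slope $\ell(r)=rW'(r)/W(r)$ is non-decreasing, with $\ell(0+)=-1$, and it jumps by at least $1$ at each $\lambda_\nu$. It differs from $\#\{k\in F:r_k<r\}$ by at most $3/2$, so its increase on any dyadic interval is bounded.

Let $d_\nu$ be the integer with $\ell(\lambda_\nu-)<d_\nu\le\ell(\lambda_\nu-)+1$. Then $d_\nu\le\ell(\lambda_\nu+)$ and $0\le d_1<d_2<\cdots$. Define
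\[
P_\nu(z)=W(\lambda_\nu)(z/\lambda_\nu)^{d_\nu}.
\]
By convexity, $P_\nu(r)/W(r)\le1$ for all $r$. This quotient is at most $\lambda_{\nu+1}/r$ for $r>\lambda_{\nu+1}$, and at most $r/\lambda_{\nu-1}$ for $r<\lambda_{\nu-1}$. Since $\lambda_{\nu+2}\ge2\lambda_\nu$, it follows that $\sum_\nu P_\nu(r)\lesssim W(r)$. Also, $P_\nu(r)\approx W(r)$ for $r\approx\lambda_\nu$.

Now take $H(z)=\sum_\nu\pm P_\nu(z)/\prod_{k\in F}(z+z_k)$. The function
\[
e^{tz}\frac{H(-z)}{B(-z)}=(-1)^{\#F}e^{tz}B_F(z)\,\frac{\sum_\nu\pm P_\nu(-z)}{\prod_{k\in F}(z+\bar z_k)}
\]
has poles only at the points $-z_k$. These lie to the left of $\Gamma$, and the sum of the residues is $f_H(t)$. Closing $\Gamma$ to the left, and using (\ref{eq:Q}), (\ref{eq:doub}) and Lemma \ref{lem:contour}, we obtain
\[
|f_H(t)|\lesssim\int_\Gamma\frac{|e^{tz}B_F(z)|}{\w_\infty(|z|)}\,|dz|\lesssim1 .
\]
On the other hand, the mean of $|H(z_k)|$ over the signs is at least $cW(r_k)/Q(r_k)\approx1/\w_\infty(r_k)$. So (\ref{eq:dual}) gives $\sum_j\w_1(2^j)\sigma_j\lesssim M_1(m)$. \qed

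We return to the problem stated in the introduction.

\begin{theorem}\label{thm:ls}
Let $Z$ and $p$ be as in Theorem \ref{thm:main}. Let $1\le s\le\infty$, put $1/s_0=\max(0,1/p-1/s)$, and let $g_k\ne0$. The equations $g_k\hat u(z_k)=a_k$ have a solution $u\in L^p(0,\infty)$ for every $a\in\ell^s$ if and only if the numbers
\begin{equation}\label{eq:gamma}
\gamma_j(g)=2^{j/p'}N(2^j)^{1/p-1/2}\,\Big\|\Big(\frac1{g_k\beta_k}\Big)_{k\in\cI_j}\Big\|_{\ell^{s'}}
\end{equation}
form a sequence in $\ell^{s_0}$. Moreover, $\sup_{\|a\|_s\le1}\inf\|u\|_p\approx\|(\gamma_j(g))\|_{\ell^{s_0}}$.
\end{theorem}

\proof Take the supremum of (\ref{eq:main}) over $m_k=|a_k/g_k|$ with $\|a\|_s\le1$. Use H\"older's inequality and its converse, first within each $\cI_j$ and then in $j$. Solvability is equivalent to finiteness of the supremum, by the closed graph theorem. \qed

For $1<s\le p<\infty$ the condition takes the form used in \cite{jpp}. It says that
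\[
\sum_k\Big(\frac{r_k^{2/p'}N(r_k)^{1/p-1/2}}{|g_k|\beta_k}\Big)^{s'}\delta_{z_k}
\]
is an $s'/p'$-Carleson measure.

The next result treats the disc. It applies in particular to every Blaschke sequence in $(0,1)$, and includes the Wiener algebra $\ell^1_A$.

\begin{corollary}\label{cor:disc}
Let $Z$ and $p$ be as in Theorem \ref{thm:main}, with $\sum r_k<\infty$ and $|y_k|<\pi$, and let $\zeta_k=e^{-z_k}$. All data with $|a_k|\le m_k$ can be interpolated at the points $\zeta_k$ by functions in $\ell^p_A$ if and only if the right side of (\ref{eq:main}) is finite. Likewise, the solvability criterion of Theorem \ref{thm:ls} holds for $\ell^p_A$.
\end{corollary}

\proof If $V(\zeta)=\sum V_l\zeta^l\in\ell^p_A$ and $u=V_l$ on $[l,l+1)$, then $u\in L^p$ and $\hat u(z)=V(e^{-z})(1-e^{-z})/z$. The last factor is bounded above and below on $Z$. It therefore suffices to show that for each $u\in L^p$ there is $V\in\ell^p_A$ with $V(\zeta_k)=\hat u(z_k)$ for all $k$.

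Let $\eta=\sum_{k\ge n}r_k$ and $\tilde B=\prod_{k\ge n}b_k$. Then $|1-\tilde B(z)|\lesssim\min(1,\eta/|z|)$ on $\CC_+$, and $|\tilde B'(i\xi)|\lesssim\eta/\xi^2$. By Carlson's inequality, the $H^2$ function $z^2(1-\tilde B(z))^3$ is the Laplace transform of some $\phi$ with $\|\phi\|_1\lesssim\eta^2$.

Every finite sum $f=\sum_{k\ge n}c_ke^{-z_kt}$ satisfies $f''(t)=\int_0^\infty\phi(t')f(t+t')\,dt'$. This gives an inequality of Newman's type \cite{newman}, $\|f''\|_{p'}\lesssim\eta^2\|f\|_{p'}$. Comparing $f$ with its piecewise linear interpolant, we get
\[
\|f\|_{p'}\lesssim\|(f(l))_{l\ge0}\|_{\ell^{p'}}+\|f''\|_{p'},
\]
and for large $n$ the last term can be absorbed. The functional $(f(l))\mapsto\int uf$ then extends boundedly to $\ell^{p'}$, or to $c_0$ if $p=1$. This yields $V\in\ell^p_A$ with $V(\zeta_k)=\hat u(z_k)$ for $k\ge n$.

To correct the value at $\zeta_k$, $k<n$, add a multiple of $(1-\zeta)^2$ times the Blaschke product of the other $\zeta_l$. These points lie in a Stolz angle at $1$, so this function is Lipschitz on the circle and belongs to $\ell^1_A$. \qed

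\subsection{Some estimates for distances}

\subsubsection{The M\"untz--Sz\'asz formula in $L^q$}

The $L^2$ distance from one exponential to the span of others is given by the classical formula of M\"untz and Sz\'asz. Bounds in other norms are discussed in \cite[Ch.~11]{lgm}. Theorem \ref{thm:main} gives the exact order for all positive exponents.

\begin{corollary}\label{cor:muntz}
For distinct positive numbers $\lambda,\lambda_1,\dots,\lambda_n$ and $1\le q\le\infty$,
\[
\min_{c_k}\Big\|e^{-\lambda t}-\sum_{k=1}^nc_ke^{-\lambda_kt}\Big\|_{L^q(0,\infty)}
\approx\lambda^{-1/q}\Big(1+\sum_{k=1}^n\frac{\lambda^3\lambda_k}{(\lambda+\lambda_k)^4}\Big)^{1/q-1/2}\prod_{k=1}^n\Big|\frac{\lambda-\lambda_k}{\lambda+\lambda_k}\Big|,
\]
with absolute constants.
\end{corollary}

\proof By duality, the reciprocal of the left side is the infimum of $\|u\|_{q'}$ subject to $\hat u(\lambda)=1$ and $\hat u(\lambda_k)=0$. Apply Theorem \ref{thm:main} to $Z=(\lambda,\lambda_1,\dots,\lambda_n)$, using (\ref{eq:D}) with $\kappa_k=1$. \qed

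The left side is also the distance in $L^q[0,1]$ from $x^{\lambda-1/q}$ to the span of the powers $x^{\lambda_k-1/q}$. For $q=\infty$ and $\lambda_k=k$, the formula gives Chebyshev's order $4^{-n}$ when $\lambda=n+1$, and Bernstein's order $1/n$ when $\lambda=1/2$.

\subsubsection{Sharpness of the angle $\pi/6$}

For finite $Z$ with $1\notin Z$, let $d_q(Z)$ be the distance in $L^q(0,\infty)$ from $e^{-t}$ to the span of the $e^{-z_kt}$. Then $d_2(Z)=|B(1)|/\sqrt2$. For type I, Theorem \ref{thm:main} gives
\[
d_q(Z)/d_2(Z)\approx(1+|T'(1)|)^{1/q-1/2}.
\]
In every wider sector this fails for all $q\ne2$. It cannot be repaired by using higher derivatives of $T$, or their values on a larger fixed interval.

\begin{theorem}\label{thm:sharp}
Let $\theta>\pi/6$ and $R>1$. There are finite conjugation-invariant sets $Z_n\subset S_\theta$, with Blaschke products $B^{(n)}$, and real numbers $t_n$, such that $e^{t_nz}B^{(n)}(z)\to1$ uniformly for $|z|\le R$, while
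\[
\frac{d_q(Z_n)}{d_2(Z_n)}\to0\quad(2<q\le\infty),\qquad\frac{d_q(Z_n)}{d_2(Z_n)}\to\infty\quad(1\le q<2).
\]
\end{theorem}

\proof Consider the products of a function $e^{tz}$, $t\in\RR$, with finitely many factors
\[
\frac{(w-z)(\bar w-z)}{(w+z)(\bar w+z)}=\exp\Big(-4\sum_{l\ \rm odd}\frac{\cos l\phi}{l}\,\frac{z^l}{|w|^l}\Big)\quad(|z|<|w|),\qquad0<\phi=\arg w<\theta .
\]
Let $\mathcal P$ be the set of real odd polynomials $P$ such that $e^P$ is a uniform limit of such products on every disc. It is closed under addition and contains $\RR z$.

We claim that $\mathcal P$ contains all real odd polynomials. Suppose that this holds in degrees less than $n$, where $n\ge3$ is odd, and let $a\ne0$ be real. Since $n\theta>\pi/2$, we can choose $\phi$ with $a\cos n\phi<0$. If $|w|^n=-4\nu\cos(n\phi)/(na)$, then the $\nu$th power of the factor above is $\exp(P_\nu(z)+az^n+o(1))$ as $\nu\to\infty$. Here $P_\nu$ is real, odd and of degree less than $n$. As $-P_\nu\in\mathcal P$, we get $az^n\in\mathcal P$, and the claim follows.

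For odd $n$, choose a product $E_n(z)=e^{t_nz}B^{(n)}(z)$ within $1/n$ of $\exp((z/2R)^n)$ on $|z|\le n$. After a small perturbation its zeros are simple. Clearly $E_n\to1$ uniformly on $|z|\le R$.

Let $q>2$ and $\eta>0$. By Runge's theorem there is a rational function $g$, with its only pole at $-1$ and with $g(z)=O(z^{-2})$ at infinity, such that $g(1)=1$ and $|g|\le\eta$ on $[-3iR,3iR]$. Let $\Psi$ be $g$ or $g/(z-1)$. We show that the $L^q(\RR)$ norms of the Fourier transforms of $(E_n^{\pm1}\Psi)(i\xi)$ have upper limit at most $C_R\eta$.

By the Hausdorff--Young inequality we may replace $E_n$ by $\exp((z/2R)^n)$. The same inequality bounds the contribution of $|\xi|\le3R$ by $C_R\eta$. The contribution of $|\xi|>3R$ is bounded in $L^2$, and it tends to $0$ uniformly by van der Corput's lemma. So it tends to $0$ in $L^q$, as required.

The factor $e^{t_nz}$ only translates these Fourier transforms. For $t>0$, the function
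\[
-\frac{B^{(n)}(1)}{2\pi i}\int_{i\RR}\frac{e^{-tz}g(z)}{(z-1)B^{(n)}(z)}\,dz
\]
is $e^{-t}$ plus a combination of the exponentials belonging to $Z_n$. Hence $\limsup d_q/d_2\lesssim C_R\eta$. Also, the function $u$ with $\hat u=B^{(n)}g$ annihilates those exponentials, so $d_{q'}(Z_n)\ge|B^{(n)}(1)|/\|u\|_q$. Hence $\limsup d_2/d_{q'}\lesssim C_R\eta$. Since $\eta$ was arbitrary, the proof is complete. \qed

\section{Controllability}\label{sec:3}

We use the setting of \cite[Section 3]{jpp} with a scalar input. Let $X$ have a basis $(\phi_k)$ equivalent to the standard basis of $\ell^s$, $1\le s<\infty$, and consider
\begin{equation}\label{system}
\dot x(t)=Ax(t)+u(t)\sum_kg_k\phi_k,\qquad A\phi_k=-z_k\phi_k,
\end{equation}
where $\inf\re z_k>0$ and $g_k\ne0$. The input map on $L^p(0,\infty)$ is
\[
{\cal B}_\infty u=\sum_kg_k\hat u(z_k)\phi_k .
\]
The system is called {\em exactly controllable} if the range of ${\cal B}_\infty$ contains $X$, and {\em null-controllable in time $t_0$} if it contains $e^{t_0A}X$.

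\subsection{Conditions for exact and null controllability}

\begin{theorem}\label{thm:control}
Let $Z$ and $p$ be as in Theorem \ref{thm:main}, and let $s_0$ and $\gamma_j$ be as in Theorem \ref{thm:ls}. With inputs in $L^p(0,\infty)$, the system (\ref{system}) is
\begin{enumerate}
\item exactly controllable if and only if $(\gamma_j(g))_j\in\ell^{s_0}$;
\item null-controllable in time $t_0$ if and only if $(\gamma_j(\tilde g))_j\in\ell^{s_0}$, where $\tilde g_k=e^{z_kt_0}g_k$.
\end{enumerate}
If the $z_k$ are real and $p>1$, the inputs can be taken to vanish outside any prescribed interval $(0,t_0)$. In that case condition 2 holds exactly when every initial state can be steered to $x(t_0)=0$ by an input in $L^p(0,t_0)$.
\end{theorem}

\proof Both equivalences are instances of Theorem \ref{thm:ls}. Now let the $z_k$ be positive, so that $\sum1/z_k<\infty$. A theorem of Schwartz \cite{schwartz} (see also \cite{be}) states that the norms of $L^{p'}(0,t_0)$ and $L^{p'}(0,\infty)$ are then equivalent on the span of the $e^{-z_kt}$. By the Hahn--Banach theorem, each $u\in L^p(0,\infty)$ can be replaced by an element of $L^p(0,t_0)$ with the same values $\hat u(z_k)$. Reversing time gives the last statement. \qed

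\subsection{Application to the Heat Equation}

For the heat equation on $(0,1)$ with Dirichlet conditions we have $s=2$, $\phi_k(x)=\sqrt2\sin k\pi x$ and $z_k=\pi^2k^2$. The product formulae for $\sin$ and $\sinh$, together with (\ref{eq:D}), give
\[
\beta_k=\frac{\pi k}{\sinh\pi k},\qquad N(z_k)\approx k,\qquad\w_p(z_k)\approx k^{3/2-1/p}.
\]

Control of one boundary value corresponds to $|g_k|\approx k$. Let $1<p\le\infty$ and $t_0>0$. By Theorem \ref{thm:main} and Schwartz's theorem, all states $\sum c_k\phi_k$ with $|c_k|\le m_k$ can be reached from $0$ by inputs in $L^p(0,t_0)$ if and only if
\[
\Big(2^{-j(1/2+1/p)}\sum_{2^j\le k<2^{j+1}}m_ke^{\pi k}\Big)_{j\ge0}\in\ell^p .
\]
For bounded controls this reads $\sum_{k\le n}m_ke^{\pi k}=O(\sqrt n)$. This is the sharp form of the coefficient condition of Fattorini and Russell \cite{fr}.

In \cite{jpp} the choice $g_k=ke^{-k^2}$ is shown to have critical time $1/\pi^2$ for null controllability. Consider the related family $g_k=k^ae^{\pi k-k^2}$, $a\in\RR$, at this critical time. Then $\gamma_j(\tilde g)\approx k^{1/p'-a}$ for $k\in\cI_j$. So the system is null-controllable in time $1/\pi^2$ if and only if
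\[
a\ge1/p'\quad(2\le p\le\infty),\qquad a>1/p'\quad(1\le p<2).
\]
The Hardy space conditions of \cite{jpp} place the threshold at $2/p'-1/2$. Thus, already for this spectrum, the sufficient condition obtained there for $p>2$ is not necessary, and the necessary condition for $p<2$ is not sufficient.

\section{Conclusions}

For all positive Blaschke sequences, all symmetric ones in $S_{\pi/6}$, and all sectorial ones satisfying (\ref{eq:II}), interpolation by Laplace transforms of $L^p$ functions is decided by the products $\beta_k$ and one further explicit weight. This settles $L^p$-controllability for diagonal systems with scalar input whose spectrum is a real Blaschke sequence, or is sectorial and obeys a Weyl law.

The question of \cite{jpp} for completely arbitrary nodes is not settled here, and Theorem \ref{thm:sharp} shows that an answer must take account of the Blaschke product far from the node in question. We have also left open the tangential problem with vector-valued inputs, in which $T$ becomes a matrix.

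\begin{thebibliography}{99}

\bibitem{be} P.~Borwein and T.~Erd\'elyi, Generalizations of M\"untz's theorem via a Remez-type inequality for M\"untz spaces. {\em J. Amer. Math. Soc.} 10 (1997), 327--349.

\bibitem{cf} R.~Cheng and C.~Felder, On interpolation by functions in $\ell^p_A$. arXiv:2210.05823.

\bibitem{fr} H.~O.~Fattorini and D.~L.~Russell, Exact controllability theorems for linear parabolic equations in one space dimension. {\em Arch. Rational Mech. Anal.} 43 (1971), 272--292.

\bibitem{gm} V.~I.~Gurariy and V.~I.~Matsaev, Lacunary power sequences in the spaces $C$ and $L_p$. {\em Izv. Akad. Nauk SSSR Ser. Mat.} 30 (1966), 3--14.

\bibitem{jpp07} B.~Jacob, J.~R.~Partington and S.~Pott, Interpolation by vector-valued analytic functions, with applications to controllability. {\em J. Funct. Anal.} 252 (2007), 517--549.

\bibitem{jpp} B.~Jacob, J.~R.~Partington and S.~Pott, Tangential interpolation in weighted vector-valued $H^p$ spaces, with applications. arXiv preprint, June 2008.

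\bibitem{lgm} G.~G.~Lorentz, M.~v.~Golitschek and Y.~Makovoz, {\em Constructive Approximation: Advanced Problems}. Springer, 1996.

\bibitem{mcphail} J.~D.~McPhail, A weighted interpolation problem for analytic functions. {\em Studia Math.} 96 (1990), 105--116.

\bibitem{newman} D.~J.~Newman, Derivative bounds for M\"untz polynomials. {\em J. Approx. Theory} 18 (1976), 360--362.

\bibitem{schwartz} L.~Schwartz, {\em \'Etude des sommes d'exponentielles}, 2nd ed. Hermann, 1959.

\bibitem{ss} H.~S.~Shapiro and A.~L.~Shields, On some interpolation problems for analytic functions. {\em Amer. J. Math.} 83 (1961), 513--532.

\bibitem{stein} E.~M.~Stein, {\em Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{sz1} O.~Szehr and R.~Zarouf, $l_p$-norms of Fourier coefficients of powers of a Blaschke factor. arXiv:1701.02358.

\bibitem{sz2} O.~Szehr and R.~Zarouf, A constructive approach to Sch\"affer's conjecture. arXiv:1705.10704.

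\bibitem{talbot} A.~Talbot, The accurate numerical inversion of Laplace transforms. {\em J. Inst. Math. Appl.} 23 (1979), 97--120.

\bibitem{vin} S.~A.~Vinogradov, On the interpolation and zeros of power series with a sequence of coefficients in $l^p$. {\em Dokl. Akad. Nauk SSSR} 160 (1965), 263--266.

\bibitem{vh} S.~A.~Vinogradov and V.~P.~Havin, Free interpolation in $H^\infty$ and in some other function classes, I, II. {\em Zap. Nauchn. Sem. LOMI} 47 (1974), 15--54; 56 (1976), 12--58.

\end{thebibliography}

\end{document}
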